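\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathbf{I}}
\DeclareMathOperator{\PT}{PT}

\begin{document}

\title[Inversion sequences and enhanced $3$-crossings]{Inversion sequences and enhanced $3$-noncrossing partitions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Lin's theorem that partitions of $\{1,\ldots,n\}$ without enhanced $3$-crossings are as numerous as inversion sequences of length $n$ in which no three entries weakly decrease. Both families grow along generating trees labelled by compositions. The two rules differ only in whether a new part is placed first or last, and one telescoping sum shows that this does not affect the count.
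\end{abstract}

\maketitle

\section{Introduction}

Enhanced crossings of set partitions were introduced by Chen, Deng, Du, Stanley and Yan~\cite{chen}. The \emph{arcs} of a partition of $[n]:=\{1,\ldots,n\}$ are the pairs $(i,j)$, $i<j$, of consecutive elements of a block. Three arcs $(i_1,j_1),(i_2,j_2),(i_3,j_3)$ form an \emph{enhanced $3$-crossing} if
\begin{equation}\label{eq:cross}
i_1<i_2<i_3\leq j_1<j_2<j_3.
\end{equation}
Write $E_3(n)$ for the number of partitions of $[n]$ that have no such triple. These numbers were determined by Bousquet-M\'elou and Xin~\cite{bx}, and begin
$$
1,\ 2,\ 5,\ 15,\ 51,\ 191,\ 772,\ 3320,\ \ldots.
$$

An \emph{inversion sequence} of length $n$ is an integer sequence $(e_1,\ldots,e_n)$ with $0\leq e_i<i$ for every $i$. Those in which $e_i\geq e_j\geq e_k$ holds for no $i<j<k$ form the set $\I_n(\geq,\geq,-)$. Our aim is an elementary proof of the following result, which was conjectured by Yan~\cite{yan} and by Martinez and Savage~\cite{ms}.

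\begin{theorem}[Lin~\cite{lin}]\label{thm:main}
For all $n\geq1$, we have $|\I_n(\geq,\geq,-)|=E_3(n)$.
\end{theorem}

We know of two earlier approaches. Lin~\cite{lin} (see also Beaton, Bouvel, Guerrini and Rinaldi~\cite{bbgr}) solves a functional equation by the obstinate kernel method, extracts coefficients by Lagrange inversion, and runs Zeilberger's algorithm to match the result with a recurrence from~\cite{bx}. Yan~\cite{yan2} gives a bijection by iterating transformations of $01$-fillings of a triangle, with case analyses to show that they preserve avoidance and can be undone. Her bijection arrives at enhanced $3$-\emph{nonnesting} partitions, and the passage to crossings is by the tableau bijection of~\cite{chen}. The recurrence in~\cite{bx} rests on that tableau bijection as well.

The proof below deals with crossings directly, quotes no outside result and needs no computer. The main idea is to build an inversion sequence by decreasing values, rather than from left to right. The resulting generating tree is almost the same as the natural tree for partitions, and a commutative weight removes the remaining difference.

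Some ingredients have precedents. Growing a partition through diagrams with open arcs is the method of Burrill, Elizalde, Mishna and Yen~\cite{bemy}, who applied it to nestings. Sorting the open arcs into groups and recording the group sizes is a device that Jel\'{\i}nek~\cite{jel} used for pattern-avoiding matchings. Trading a repeated value for an end of a block is already a feature of Yan's bijection~\cite{yan2}.

Section~\ref{sec:tree} describes the two trees, and Section~\ref{sec:proof} compares them to prove Theorem~\ref{thm:main}. Section~\ref{sec:final} records two by-products, which the proof does not use.

\section{Two generating trees labelled by compositions}\label{sec:tree}

A \emph{composition} is a finite list $c=(c_1,\ldots,c_r)$ of positive integers, possibly the empty list $\varnothing$. Zero parts are deleted whenever they arise, and $1^a$ stands for $a$ parts equal to $1$. Define three linear operators on formal sums of compositions by
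\begin{gather*}
Lc=(1,c_1,\ldots,c_r),\qquad Rc=(c_1,\ldots,c_r,1),\\
Dc=\sum_{s=1}^r\,(c_1,\ldots,c_{s-1},\ c_s-1,\ c_{s+1}+\cdots+c_r).
\end{gather*}
Thus $D$ lowers one part and merges all the later ones. For example, $D\varnothing=0$ and $D(2,1,3)=(1,4)+(2,3)+(2,1,2)$. We write $[\varnothing]X$ for the coefficient of $\varnothing$ in a formal sum $X$.

We shall build the objects of each family in $n$ stages, and label every partial object by a composition. If the starting label is $\varnothing$, and the labels obtainable in one stage from an object labelled $c$ always add up to $Tc$, then the labels after $n$ stages add up to $T^n\varnothing$.

\begin{lemma}\label{lem:inv}
We have $|\I_n(\geq,\geq,-)|=[\varnothing]\,(L+DL+D)^n\varnothing$.
\end{lemma}

\begin{proof}
Start from a row with no cells. For $v=n-1,n-2,\ldots,0$ in turn, attach an empty cell, numbered $v+1$, at the left end of the row. Then write $v$ in some (possibly none) of the empty cells, working from left to right. The constructions that end with no empty cell produce each inversion sequence $e$ of length $n$ exactly once.

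For $i<j$, we have $e_i\geq e_j$ if and only if cell $i$ is filled before cell $j$. Hence $e\in\I_n(\geq,\geq,-)$ if and only if the following rule is obeyed:
\begin{itemize}
\item[$(*)$] never fill a cell that has a filled cell somewhere to its left and an empty cell somewhere to its right.
\end{itemize}
Call an empty cell \emph{free} if there is no filled cell to its left. The cells that $(*)$ allows us to fill, which we call \emph{active}, are the free cells and the rightmost empty cell.

Label a row that has $a$ free cells and $b$ other empty cells by $c=(1^a,b)$. If $c$ has $r$ parts and sum $m$, then $r$ cells are active and $m$ are empty. Attaching a cell changes the label to $Lc$. Filling the $s$th active cell from the left leaves $m-1$ empty cells, of which $s-1$ are free. So the ways to fill one cell give labels that add up to
\begin{equation}\label{eq:hook}
\sum_{s=1}^r(1^{s-1},m-s)=Dc.
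\end{equation}
A stage that starts from the label $c$ now falls under one of three cases.
\begin{itemize}
\item The value $v$ is not written. This contributes $Lc$.
\item It is written once. This contributes $DLc$.
\item It is written more than once. By $(*)$, the second copy goes in the rightmost empty cell, so there is no third copy. The first copy may go in any of the $r+1$ active cells of the extended row except the last. If it goes in the $s$th, the stage ends with $m-1$ empty cells, of which $s-1$ are free. By~\eqref{eq:hook}, this case contributes $Dc$.
\end{itemize}
Since a row has label $\varnothing$ exactly when it has no empty cell, the lemma follows.
\end{proof}

For example, $(0,1,2,0,1)$ is built as
$$
\square\ \to\ \square\,\square\ \to\ 2\,\square\,\square\ \to\ 1\,2\,\square\,1\ \to\ 0\,1\,2\,0\,1,
$$
with labels $(1),(1,1),(2),(1),\varnothing$.

\begin{lemma}\label{lem:part}
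We have $E_3(n)=[\varnothing]\,(R+DR+D)^n\varnothing$.
\end{lemma}

\begin{proof}
Give each singleton block $\{i\}$ a loop $(i,i)$. This is harmless, since no arc in~\eqref{eq:cross} can be a loop. Visit the nodes $1,\ldots,n$ in order, and at each node do one of three things:
\begin{itemize}
\item open an arc;
\item open an arc and then close one open arc (possibly the new one, making a loop);
\item close one open arc.
\end{itemize}
The constructions that end with no open arc produce each partition of $[n]$ exactly once.

Opening precedes closing at a node, so~\eqref{eq:cross} says that three arcs are all opened and are afterwards closed in the same order. Call two open arcs \emph{tied} if some arc older than both was closed while both were open. Looking at the moment when the middle arc of a triple is closed, we see that the partition has no enhanced $3$-crossing if and only if we never close an arc that is tied to a younger open arc.

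We claim that, under this rule, the list of open arcs from oldest to youngest always splits into consecutive groups such that two arcs are tied exactly when they are in the same group. The label $c=(c_1,\ldots,c_r)$ is the list of group sizes. The claim holds at the start, and both operations preserve it. Indeed, a newly opened arc is tied to nothing, so it forms a new last group and the label becomes $Rc$. An arc may be closed exactly when it is the youngest of its group, say the $s$th group. Closing it ties together all the younger open arcs, namely those of groups $s+1,\ldots,r$, and creates no other tie. The label then becomes the $s$th term of $Dc$.

The three options at a node therefore contribute $Rc$, $DRc$ and $Dc$. The label is $\varnothing$ exactly when no arc is open, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to see that $L$ may be replaced by $R$. For this we use a weight that ignores the order of the parts. Put
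$$
h_a=\frac{x^{a+1}-y^{a+1}}{x-y}\quad(a\geq0),\qquad
W(c_1,\ldots,c_r)=(x-y)\,h_{c_1}\cdots h_{c_r},
$$
and extend $W$ linearly. Since $h_0=1$, deleting zero parts does not change the weight. Let $\bar x=1/x$ and $\bar y=1/y$, and let $\PT$ be the linear map that removes from a Laurent polynomial every monomial with a negative exponent.

\begin{lemma}\label{lem:weight}
For every composition $c$,
$$
W(Lc)=W(Rc)=(x+y)W(c)\quad\text{and}\quad W(Dc)=\PT\bigl((\bar x+\bar y)W(c)\bigr).
$$
\end{lemma}

\begin{proof}
The first assertion holds because $h_1=x+y$. For the second we use
\begin{equation}\label{eq:h}
xy\,h_{a-1}h_b=h_ah_{b+1}-h_{a+b+1}\qquad(a\geq1,\ b\geq0),
\end{equation}
both sides of which become $xy(x^a-y^a)(x^{b+1}-y^{b+1})$ on multiplication by $(x-y)^2$. Let $c=(c_1,\ldots,c_r)$ have sum $m$, and put
$$
g_s=W(c_1,\ldots,c_s,\ 1+c_{s+1}+\cdots+c_r)\qquad(0\leq s\leq r).
$$
By~\eqref{eq:h} with $a=c_s$ and $b=c_{s+1}+\cdots+c_r$, the $s$th term of $Dc$ has weight $\bar x\bar y(g_s-g_{s-1})$. As $g_r=(x+y)W(c)$ and $g_0=x^{m+2}-y^{m+2}$, summing over $s$ gives
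$$
W(Dc)=(\bar x+\bar y)W(c)-x^{m+1}\bar y+\bar xy^{m+1}.
$$
Now apply $\PT$. It fixes the polynomial $W(Dc)$ and removes the last two terms.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $S=(x+y)+(\bar x+\bar y)(x+y)+(\bar x+\bar y)$. By Lemma~\ref{lem:weight}, each of the operators $L+DL+D$ and $R+DR+D$ takes a formal sum of weight $f$ to one of weight $\PT(Sf)$. By induction on $n$, the sums
$$
(L+DL+D)^n\varnothing\qquad\text{and}\qquad(R+DR+D)^n\varnothing
$$
have the same weight. Now $W(\varnothing)=x-y$, while the weight of any other composition is homogeneous of degree at least $2$. So $[\varnothing]X$ is the coefficient of $x^1y^0$ in $W(X)$, and the two sums have the same coefficient of $\varnothing$. Lemmas~\ref{lem:inv} and~\ref{lem:part} finish the proof.
\end{proof}

\begin{remark}
Identity~\eqref{eq:h} is a two-variable case of the classical Pieri rule. The weight $W$ was suggested by the two-row hesitating tableaux of~\cite{chen}, and the recursion $f\mapsto\PT(Sf)$ is a form of the lattice walk description in~\cite{bx}. Note also that $xy(1-tS)=xy-t(1+x)(1+y)(x+y)$ is the kernel that appears in~\cite{lin}.
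\end{remark}

\section{Final remarks}\label{sec:final}

Lemma~\ref{lem:weight} treats the three kinds of stage separately, so the same argument gives a refinement.

\begin{proposition}
Let $A$ and $B$ be disjoint subsets of $[n]$. The following are equinumerous:
\begin{itemize}
\item the sequences in $\I_n(\geq,\geq,-)$ in which the value $n-j$ is absent exactly for $j\in A$ and repeated exactly for $j\in B$, where $j$ ranges over $[n]$;
\item the partitions of $[n]$ with no enhanced $3$-crossing whose non-singleton blocks have $A$ as their set of minima and $B$ as their set of maxima.
\end{itemize}
\end{proposition}

\begin{proof}
Let $T_j$ be $L$ for $j\in A$, $D$ for $j\in B$, and $DL$ otherwise. By the proof of Lemma~\ref{lem:inv}, the first number is $[\varnothing]\,T_n\cdots T_1\varnothing$. By the proof of Lemma~\ref{lem:part}, the second is the same expression with $R$ in place of $L$. The two formal sums have equal weight by Lemma~\ref{lem:weight}, and hence the same coefficient of $\varnothing$.
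\end{proof}

Our proof of Theorem~\ref{thm:main} is not bijective, because of the cancellation in Lemma~\ref{lem:weight}. For nestings that lemma is not needed, and we do obtain a bijection. An \emph{enhanced $3$-nesting} consists of three arcs, loops allowed, with $i_1<i_2<i_3\leq j_3<j_2<j_1$. Build a partition node by node as in Lemma~\ref{lem:part}, and view each arc as a cell that is attached on the left when the arc is opened and filled when it is closed. Avoiding enhanced $3$-nestings is then precisely rule $(*)$. With the labels of Lemma~\ref{lem:inv}, the three options at a node contribute $Lc$, $DLc$ and $Dc$; this is essentially the tree of~\cite{bemy}. Matching the $s$th choice in each case of Lemma~\ref{lem:inv} with the $s$th choice in the corresponding option preserves labels. It therefore gives a one-pass bijection between $\I_n(\geq,\geq,-)$ and the partitions of $[n]$ with no enhanced $3$-nesting, which reproves the result of~\cite{yan2} on inversion sequences. Seen in this way, Lemma~\ref{lem:weight} is a short proof, for $k=3$, of the known equinumerosity of $k$-noncrossing and $k$-nonnesting diagrams~\cite{bwx,chen}.

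\end{document}
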